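\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exponentially Slow Mass Transport and Frozen Occupancy Statistics\\
of a Trapped Lattice Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a trapped Bose-Hubbard gas can need a time exponentially long in
$U/t$ to redistribute its mass. No cutoff on the site occupancy and no Mott
plateau is assumed. In any dimension and for arbitrarily large clouds, we
construct two-temperature states whose potential energy differs from its
equilibrium value by an extensive amount, and whose mass distribution stays
frozen for a time $\exp(cU/t)$. For a thermal gas in one or two dimensions on far
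fewer than $(U/t)^3$ sites, we show that a sudden change of the interaction leaves
both the density profile and the occupancy statistics frozen for an exponentially
long time.
\end{abstract}

\maketitle

Bosons in an optical lattice realize the Bose-Hubbard model \cite{Fisher,Jaksch},
with tunneling $t$ and on-site interaction $U$. Reading its phase diagram from a
trapped cloud requires the cloud to be in equilibrium. Hung, Zhang, Gemelke and
Chin tested this requirement in a two-dimensional cesium gas \cite{Hung}. After a
lattice ramp, the density profile and the occupancy statistics evolved more than
100 times more slowly than the microscopic time scales. In the deepest lattices,
atom loss prevented a measurement of the relaxation time, and its growth with $U/t$
was left open.

Two explanations have been pursued. Simulations show that Mott shells obstruct the
flow of atoms \cite{Natu,Bernier}, as also seen in a recent one-dimensional study
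\cite{Vatre}. The other explanation is the long lifetime of doublons, which has
been measured for fermions \cite{Strohmaier} and estimated perturbatively for
fermions and bosons \cite{Sensarma,Chudnovskiy}. It was used to propose metastable
trapped states \cite{Rosch}, and Ref.~\cite{Sensarma} suggested that it is relevant
to the cesium experiment. Rigorous prethermalization theorems give nearly
exponential \cite{Abanin} and exponential \cite{Kuwahara,Gallone} lifetimes, but
they need a perturbation with bounded local terms. The same lifetime has been
asserted for the Bose-Hubbard model \cite{Mori}, whose tunneling term is unbounded
and so lies outside these theorems. For that model the closest rigorous results we
know are a ballistic speed limit on mass transport \cite{Faupin}, which does not
improve as $U$ grows, and superpolynomially slow transport in a chain in the limit
of large density \cite{Bols}.

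In this letter, we prove an exponential lower bound on the mass equilibration time
of the full Bose-Hubbard model at fixed filling. We first construct clouds of the
wrong size that survive for a time $e^{cU/t}$. We then show that an ordinary
interaction quench produces the same arrest. The physical reason is that a cloud
changes its size by trading interaction energy for trap energy. Interaction energy
comes in quanta $U$, while one tunneling event moves an energy of order $t$. The
main difficulty is that bosons can gather in dense clusters, where tunneling is
enhanced and this separation of scales is lost.

We begin with the model. Set $\hbar=k_B=U=1$, and let $\Lambda=\{1,\dots,L\}^d$ and
$z=2d$. The Hamiltonian is $H=D+K+V$, with
\begin{equation}
D=\tfrac12\sum_x n_x(n_x-1),\qquad
K=-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x),\qquad
V=\sum_x v_xn_x .
\end{equation}
The trap is $v_x=w(x/L)$, where $w$ is a fixed nonconstant Lipschitz function on
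$[0,1]^d$. For a harmonic trap, $\av V$ measures the mean-square radius of the
cloud. We write $N_S=\sum_{x\in S}n_x$ and $N=N_\Lambda$. Our small parameter is
any $\eps$ with
\begin{equation}
0\le t\le\eps,\qquad L\ge1/\eps .
\end{equation}
The natural choice is $\eps=t/U$. The second condition then says that the potential
step between neighboring sites is at most of order $t$.

Fix $\mu\in\mathbb R$, $\beta\ge1$ and $\theta>0$ with $\theta\ne1$. Our reference
is the product state
\begin{equation}
\sigma_0=e^{-\beta G_0}/Z_0,\qquad G_0=\theta D+V-\mu N=\sum_xh_x(n_x),
\end{equation}
with expectation $\av{\cdot}_0$. It is the atomic-limit thermal state for the wrong
interaction strength $\theta U$. We compare two states through
\begin{equation}
\Delta(\nu,\nu')=\frac1{|\Lambda|}\sum_x\sum_{n\ge1}
\big|P_\nu(n_x\ge n)-P_{\nu'}(n_x\ge n)\big|
=\frac1{|\Lambda|}\sup_{A\in\mathcal A}\big(\av A_\nu-\av A_{\nu'}\big).
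\end{equation}
Here $\mathcal A$ consists of the operators $A=\sum_xf_x(n_x)$ with $f_x(0)=0$ and
$|f_x(n+1)-f_x(n)|\le1$, so that $|A|\le N$. This distance controls both quantities
studied in Ref.~\cite{Hung}: the density profile and the fraction of sites with
three or more atoms.

We write $\nu(\tau)=e^{-iH\tau}\nu e^{iH\tau}$, and use $\Ent(\nu)$ and
$\Ent(\nu|\nu')$ for entropy and relative entropy. An \emph{equilibrium state of}
$\nu$ is any state with the same $\av H$ and $\av N$ as $\nu$ whose entropy is
within $\eps|\Lambda|$ of the supremum under these constraints. A Gibbs state of
$H$ with these mean values is an example.

Positive constants $C,c,c_0,\delta$ depend only on $d,w,\theta,\mu,\beta$, and $C,c$
may change from line to line. We always take $\eps$ small enough in terms of these
parameters. Up to the end of the proof of Theorem 1(a), nothing depends on $\beta$
except where shown. Standard trace inequalities are used as in Ref.~\cite{Carlen}.
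They may be applied on the finite-dimensional spaces $N\le N_{\max}$, followed by
$N_{\max}\to\infty$.

Our first result concerns the global dynamics.

\medskip\noindent\textbf{Theorem 1.} \emph{There is a Hermitian operator $X$,
commuting with $N$ and obeying $\pm X\le C\eps N$, such that
$\sigma=e^{-\beta(G_0+X)}/Z$ has the following properties.}

(a) \emph{For all $\tau$, with $C$ and $c_0$ independent of $\beta\ge1$,}
\begin{equation}
\|\sigma(\tau)-\sigma\|_1\le C\beta\,|\Lambda|\,|\tau|\,e^{-c_0/\eps}.
\label{main}
\end{equation}

(b) \emph{Let $|\tau|\le e^{c/\eps}$. If $L\le e^{2c/\eps}$, then
$\Delta(\sigma(\tau),\sigma)\le Ce^{-c/\eps}$. For every $L\ge1/\eps$ and every
Lipschitz function $u$, the mean of $\sum_xu(x/L)n_x$ changes by at most
$C_u|\Lambda|e^{-c/\eps}$.}

(c) \emph{$\Delta(\sigma,\sigma_0)\le C\sqrt\eps$, and every equilibrium state
$\omega$ of $\sigma$ satisfies}
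\begin{equation}
(1-\theta)\big(\av V_\omega-\av V_\sigma\big)\ge\delta|\Lambda| .
\label{gap}
\end{equation}

For $\theta<1$, Eq.~(\ref{gap}) says that the cloud must expand by a fixed fraction
to equilibrate. Part (b) with $u=w$ says that it does not expand. The equilibration
time therefore obeys
\begin{equation}
\tau_{eq}\ge(\hbar/U)\,e^{cU/t}
\end{equation}
in every dimension and for all $L\ge U/t$. Part (a) is stronger than a statement
about densities: the whole many-body state is stationary, even at temperatures far
below $t$.

To construct $X$, we look for an approximate constant of motion. Following
Refs.~\cite{Kuwahara,Mori}, we use the Magnus expansion in the frame rotating with
$D$. Let $W=K+V$ and $W(s)=e^{isD}We^{-isD}$, and work at fixed $N$. Since $D$ has
integer spectrum, $e^{-2\pi i(D+\lambda W)}$ is the time-ordered exponential of
$-i\lambda W(s)$ over $0\le s\le2\pi$. For small $\lambda$, its logarithm is
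$-2\pi i\sum_{j\ge1}\lambda^jI_j$, where \cite{BMP,Kuwahara}
\begin{equation}
I_j=\frac{(-i)^{j-1}}{2\pi}\int_{[0,2\pi]^j}c_j(s)\,
[W(s_j),[\dots,[W(s_2),W(s_1)]\dots]]\,d^js .
\label{magnus}
\end{equation}
The real functions $c_j$ do not depend on $W$, and satisfy $c_1=1$ and
$|c_j|\le1$. The logarithm commutes with $D+\lambda W$. Comparing powers of
$\lambda$ gives $[D,I_1]=0$ and $[D,I_{j+1}]=-[W,I_j]$. Hence
\begin{equation}
[H,I_1+\dots+I_k]=[W,I_k].
\label{tele}
\end{equation}
The leading term $I_1$ is the trap energy plus the part of the tunneling that
conserves $D$.

We now estimate $I_j$ without restricting the occupancy. Say that $B$
\emph{dominates} $O$ if, in the occupancy basis, each matrix element of $O$ is
bounded in modulus by that of $B$. For operators that act in $S$ and commute with
$N_S$, let $\|\cdot\|_m$ be the norm on $N_S=m$. Domination implies
$\|O\|_m\le\|B\|_m$. Let $\kappa$ be the Lipschitz constant of $w$, and put
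$\gamma=2\pi\max(\kappa,2z)$.

\medskip\noindent\textbf{Lemma 1.} \emph{We have
$I_j=\delta_{j1}V+\sum_SI_{j,S}$, where $S$ runs over connected sets with
$2\le|S|\le j+1$. Each $I_{j,S}$ is Hermitian, acts in $S$, commutes with $N_S$,
and connects only configurations that differ by at most $j$ hops. It is dominated
by an operator $B_{j,S}$ with}
\begin{equation}
\|B_{j,S}\|_m\le zj\eps m\,[\gamma\eps(j+m)]^{j-1}.
\label{cluster}
\end{equation}

\noindent\emph{Proof.} Write $W(s)=V+\sum b_{xy}(s)$, summed over ordered pairs of
neighbors. The hop $b_{xy}(s)=-te^{isD}a_x^\dagger a_ye^{-isD}$ acts only on $x,y$
and is dominated by $\eps a_x^\dagger a_y$. It obeys
$[V,b_{xy}]=(v_x-v_y)b_{xy}$, with $|v_x-v_y|\le\kappa\eps$.

Expand Eq.~(\ref{magnus}). For $j\ge2$ the term without hops vanishes. In a term
with $r\ge1$ hops, each commutator with $V$ only multiplies by a number of modulus
at most $j\kappa\eps$. What remains is a nested commutator of the $r$ hops. It
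vanishes unless the set $S$ of visited sites is connected, and it is a sum of
$2^{r-1}$ signed products. Let $I_{j,S}$ collect the terms with a given $S$. It is
Hermitian, because the adjoint reverses each hop and preserves $S$.

Let $T_S=\sum a_x^\dagger a_y$, summed over ordered pairs of neighbors in $S$.
Summing over all hops in $S$ shows that $I_{j,S}$ is dominated by
\[
B_{j,S}=(2\pi)^{j-1}\sum_{r=1}^j\binom jr(j\kappa\eps)^{j-r}2^{r-1}(\eps T_S)^r .
\]
The one-body matrix of $T_S$ has norm at most $z$, so $\|T_S\|_m\le zm$. Thus
$\|B_{j,S}\|_m\le\frac12(2\pi)^{j-1}[(j\kappa\eps+2z\eps m)^j-(j\kappa\eps)^j]$.
The mean value theorem gives Eq.~(\ref{cluster}). $\square$

\medskip
The point of Eq.~(\ref{cluster}) is that the order $j$ and the atom number $m$ are
added. A cutoff $n_{\max}$ on single sites would multiply them, and would stop the
expansion at order $1/(\eps n_{\max})$. Here both $j$ and $m$ can reach order
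$1/\eps$.

Every set $S\ni x$ in Lemma 1 is the range of a walk of $2j$ steps from $x$, as one
sees by traversing a spanning tree. There are therefore at most $z^{2j}$ such sets.
Define
\begin{equation}
q=\frac1{2e^2z^2},\qquad M=\Big\lfloor\frac q{2\gamma\eps}\Big\rfloor,\qquad
k=\lfloor M/a\rfloor ,
\end{equation}
where the constant $a\ge8$ is fixed below. For $j\le k$ we have
$\gamma\eps(j+m)\le q\max(1,m/M)$, and so
\begin{equation}
\|B_{j,S}\|_m\le zj\eps m\,q^{j-1}\times
\begin{cases}1,&m\le M,\\ e^{m/a},&m>M.\end{cases}
\label{Bbound}
\end{equation}
Let $K_S$ be the tunneling term on a bond $S$. We set
\begin{equation}
X_{j,S}=\theta\delta_{j1}K_S+(1-\theta)I_{j,S},\qquad
X=\sum_{j\le k}\sum_SX_{j,S}\one(N_S\le M),\qquad G=G_0+X .
\end{equation}
Each $X_{j,S}$ is dominated by $CB_{j,S}$, and
\begin{equation}
G=\theta H+(1-\theta)\sum_{j\le k}I_j-\mu N-\sum_{j\le k}\sum_SX_{j,S}\one(N_S>M).
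\label{G}
\end{equation}
Thus $\sigma\propto e^{-\beta G}$ assigns separate temperatures to the energy and
to the approximate constant of motion. The cutoff enters only the choice of the
initial state. The dynamics is always that of the full $H$.

We will need bounds on $X(s)=e^{sA}Xe^{-sA}$ for $A\in\mathcal A$ and $0\le s\le1$.
One hop changes $A$ by at most 2, so $X_{j,S}(s)$ is dominated by
$Ce^{2j}B_{j,S}$. Moreover $\sum_jjz^{2j}e^{2j}q^{j-1}<\infty$ and $\eps M\le1$.
Writing $\re O=(O+O^\dagger)/2$, we obtain from Eq.~(\ref{Bbound})
\begin{equation}
\sum_{j\le k}\sum_{S\ni x}\|X_{j,S}(s)\one(N_S\le M)\|\le C,\qquad
\pm\re X(s)\le C\eps N ,
\label{Xbound}
\end{equation}
with $C$ independent of $a$. In particular, $\pm X\le C\eps N$.

Next we show that dense clusters are rare in $\sigma$. Moment bounds for
Bose-Hubbard Gibbs states appear in Refs.~\cite{Tong,Deuchert}. We need an
exponential moment for whole sets of sites, in a state whose tunneling terms have
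no definite sign.

\medskip\noindent\textbf{Lemma 2.} \emph{For $A\in\mathcal A$ and $\beta\ge1$,}
\begin{equation}
\av{e^A}_\sigma\le\sup_{0\le s\le1}
\Big[Z^{-1}\Tr e^{-\beta(G_0+\re X(s)-A)}\Big]^{1/\beta}.
\label{holder}
\end{equation}
\emph{There is $C_1\ge1$, independent of $a$ and $\beta$, such that for every
$R\subset\Lambda$}
\begin{equation}
\av{e^{N_R}}_\sigma\le e^{C_1|R|}.
\label{tail}
\end{equation}

\noindent\emph{Proof.} We use a Trotter-H\"older argument; see Ref.~\cite{Sutter}
for related inequalities. The operator $\Phi(s)=e^{sA}e^{-sG}$ solves
$\Phi'=(A-G_0-X(s))\Phi$. Hence $\Phi(1)$ is the limit, as $\ell\to\infty$, of an
ordered product of the $\ell$ factors $e^{(A-G_0-\re X(p/\ell))/\ell}$,
$p=1,\dots,\ell$, separated by unitaries. H\"older's inequality for Schatten norms,
with exponent $\beta\ell$ for each factor, gives
\[
\|\Phi(1)\|_\beta\le\sup_s\big[\Tr e^{-\beta(G_0+\re X(s)-A)}\big]^{1/\beta}.
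\]
A second application gives
$\Tr e^Ae^{-\beta G}=\Tr\Phi(1)e^{-(\beta-1)G}\le\|\Phi(1)\|_\beta Z^{1-1/\beta}$.
This proves Eq.~(\ref{holder}).

Now take $A=N_R$. The terms of $X$ that do not meet $R$ are independent of $s$. By
Eq.~(\ref{Xbound}), deleting all other terms changes each of the two traces in
Eq.~(\ref{holder}) by a factor between $e^{-C\beta|R|}$ and $e^{C\beta|R|}$. The
sites of $R$ then decouple, and the ratio of the traces becomes
\[
\prod_{x\in R}\frac{\sum_ne^{-\beta(h_x(n)-n)}}{\sum_ne^{-\beta h_x(n)}} .
\]
Each denominator is at least 1. Each numerator is at most $e^{C\beta}$, because
$h_x(n)-n\ge n-C$. Taking the power $1/\beta$ proves Eq.~(\ref{tail}). $\square$

\medskip\noindent\emph{Proof of Theorem 1(a).} Fix $a=8(z+1)C_1$, so that
$k\ge c_0/\eps$ for some $c_0>0$. Let $g_l$ and $p_l=e^{-\beta g_l}/Z$ be the
eigenvalues of $G$ and $\sigma$. The logarithmic mean is at most the arithmetic
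mean, so
\[
(\sqrt{p_l}-\sqrt{p_{l'}})^2\le\tfrac18\beta^2(g_l-g_{l'})^2(p_l+p_{l'}).
\]
Multiplying by $|H_{ll'}|^2$ and summing gives the last step in
\begin{equation}
\|\sigma(\tau)-\sigma\|_1\le|\tau|\,\|[H,\sigma]\|_1
\le2|\tau|\,\|[H,\sigma^{1/2}]\|_2\le\beta|\tau|\,\|[H,G]\sigma^{1/2}\|_2 .
\label{WY}
\end{equation}
The right side involves only the initial state. We therefore need no separate
control of dense clusters at later times. By Eqs.~(\ref{tele}) and (\ref{G}),
\begin{equation}
[H,G]=(1-\theta)\sum_S[W,I_{k,S}]-\sum_{j\le k}\sum_S[H,X_{j,S}\one(N_S>M)] .
\label{comm}
\end{equation}

Let $S^+$ be $S$ together with its neighbors. Then $|S^+|\le2(z+1)k$, and so
$C_1|S^+|\le ak/4\le M/4$. Only the terms of $H$ or $W$ that meet $S$ contribute to
a commutator in Eq.~(\ref{comm}). Their sum commutes with $N_{S^+}$ and has norm at
most $C(1+m)^2$ on $N_{S^+}=m$. By Eq.~(\ref{Bbound}), each commutator of order $j$
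thus has norm at most
\[
Cjq^{j-1}(1+m)^3e^{m/a}\le C'jq^{j-1}e^{2m/a}
\]
on that subspace. The commutators in the second sum vanish for $m\le M$.
Equation~(\ref{tail}) gives
\[
\av{e^{4N_{S^+}/a}}_\sigma\le e^k,\qquad
\av{e^{4N_{S^+}/a}\one(N_{S^+}>M)}_\sigma
\le e^{-M/2}\av{e^{N_{S^+}}}_\sigma\le e^{-M/4}\le e^{-2k},
\]
where the first bound uses Jensen's inequality. There are at most
$|\Lambda|z^{2j}$ sets at order $j$. Hence
\[
\|[H,G]\sigma^{1/2}\|_2\le C|\Lambda|\Big(kz^{2k}q^{k-1}e^{k/2}
+e^{-k}\sum_{j\ge1}jz^{2j}q^{j-1}\Big)\le C|\Lambda|e^{-k}.
\]
Together with Eq.~(\ref{WY}), this proves Eq.~(\ref{main}). $\square$

\medskip\noindent\emph{Proof of Theorem 1(b).} Take $c=c_0/(2d+3)$. If
$L\le e^{2c/\eps}$, part (a) gives $\|\sigma(\tau)-\sigma\|_1\le Ce^{-2c/\eps}$.
Equation~(\ref{tail}) with $R=\Lambda$ gives $\av{N^2}_\sigma\le C|\Lambda|^2$, and
$N$ is conserved. Since $|A|\le N$, the Cauchy-Schwarz inequality in the occupancy
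basis yields
$\Delta(\sigma(\tau),\sigma)\le C\|\sigma(\tau)-\sigma\|_1^{1/2}$. This proves both
claims for such $L$.

If $L>e^{2c/\eps}$, the ballistic speed limit suffices. The commutator
$i[H,\sum_xu(x/L)n_x]$ is a one-body operator whose matrix has norm at most
$C_u/L$. The mean therefore changes by at most
$C_u\av N_\sigma|\tau|/L\le C_u'|\Lambda|e^{-c/\eps}$. $\square$

\medskip
It remains to show that the frozen cloud is far from equilibrium. Part (c) is the
case $Y=X$ of the next lemma.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\nu\propto e^{-\beta(G_0+Y)}$, where
$Y$ commutes with $N$ and $\pm Y\le C\eps N$. Then
$\Delta(\nu,\sigma_0)\le C\sqrt\eps$, and Eq.~(\ref{gap}) holds with $\nu$ in place
of $\sigma$.}

\medskip\noindent\emph{Proof.} Let $A=\sum_xf_x(n_x)$ with $|f_x(n)|\le n^2$. Since
$h_x$ grows quadratically, Taylor expansion of the single-site sums gives, for
small $\lambda>0$,
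\begin{equation}
\ln\frac{\Tr e^{-\beta(G_0-\lambda A-C\eps N)}}{\Tr e^{-\beta(G_0+C\eps N)}}
\le\beta\lambda\av A_0+C(\lambda^2+\eps)|\Lambda| .
\label{smooth}
\end{equation}
By the Peierls-Bogoliubov inequality, the left side is at least
$\beta\lambda\av A_\nu$. Choosing $\lambda=\sqrt\eps$ and both signs of $A$, we find
$|\av A_\nu-\av A_0|\le C\sqrt\eps|\Lambda|$. This proves the first claim, and the
same estimate holds for $N$, $V$ and $D$.

Now $G_0=\theta H+(1-\theta)V-\mu N-\theta K$, with $\pm K\le z\eps N$. Every state
$\nu'$ with the same $\av H$ and $\av N$ as $\nu$ therefore satisfies
\begin{equation}
\Ent(\nu')=\Ent(\sigma_0)+\beta(1-\theta)\big(\av V_{\nu'}-\av V_\nu\big)
-\Ent(\nu'|\sigma_0)+O(\sqrt\eps|\Lambda|).
\label{entropy}
\end{equation}

We build a trial state $\chi$ from $\sigma_0$. As $w$ is not constant, there are
disjoint regions $\Lambda_\pm$, each with at least $c|\Lambda|$ sites, whose mean
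potentials differ by at least $c$. On $\Lambda_\pm$, add $\alpha_\pm(-1,1,0)$ to the
probabilities of $n_x=0,1,2$. On $\Lambda_+$, also add $\alpha_0(1,-2,1)$. These
probabilities are bounded below in $\sigma_0$, so small $\alpha$ gives a diagonal
product state $\chi$, with $\av K_\chi=0$ and
$\Ent(\chi|\sigma_0)\le C|\alpha|^2|\Lambda|$. The map from $\alpha$ to the change
of $(\av N,\av V,\av D)/|\Lambda|$ is linear, with a uniformly bounded inverse. For
small $\eta>0$, we can thus match $\av N_\nu$ and $\av H_\nu$, and arrange
$\av V_\chi=\av V_\nu+\eta(1-\theta)|\Lambda|$, with
$|\alpha|\le C(\eta+\sqrt\eps)$.

An equilibrium state has $\Ent(\omega)\ge\Ent(\chi)-\eps|\Lambda|$. Applying
Eq.~(\ref{entropy}) to $\omega$ and $\chi$, and using $\Ent(\omega|\sigma_0)\ge0$,
gives
\[
\beta(1-\theta)\big(\av V_\omega-\av V_\nu\big)
\ge\big[\beta\eta(1-\theta)^2-C\eta^2-C\sqrt\eps\big]|\Lambda| .
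\]
Fixing $\eta$ small and then taking $\eps$ small proves the claim. $\square$

\medskip
In the second part, we turn to a state that can be prepared directly. Start from
thermal equilibrium in the same trap, with interaction $\theta U$ and a tunneling
term $K'$ of amplitude $|t'|\le\eps$:
\begin{equation}
\rho\propto e^{-\beta(\theta D+K'+V-\mu N)} .
\end{equation}
At $\tau=0$, switch the interaction and tunneling to $U$ and $t$. This models a
jump of the lattice depth or of the scattering length.

\medskip\noindent\textbf{Theorem 2.} \emph{For $|\tau|\le e^{c/\eps}$,}
\begin{equation}
\Delta(\rho(\tau),\sigma_0)\le C\Big(\eps^{1/4}+\sqrt{\eps^3|\Lambda|}\Big).
\label{quench}
\end{equation}
\emph{Every equilibrium state $\omega$ of $\rho$ satisfies
$(1-\theta)(\av V_\omega-\av V_\rho)\ge\delta|\Lambda|$.}

\medskip
When $|\Lambda|\ll(U/t)^3$, the density profile and the occupancy statistics thus
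keep their values from before the quench for an exponentially long time. In two
dimensions this covers $U/t\le L\ll(U/t)^{3/2}$. For such clouds the ballistic time
$L/t$ and the diffusive time $L^2/t$ are only polynomial in $U/t$.

\medskip\noindent\emph{Proof.} The last claim is Lemma 3 with $Y=K'$. For
Eq.~(\ref{quench}) we compare $\rho(\tau)$ with $\sigma(\tau)$ through their
relative entropy, in the spirit of Ref.~\cite{Yau}. We first show that
\begin{equation}
\Ent(\rho|\sigma)\le C\eps^2|\Lambda| .
\label{relent}
\end{equation}
The function $\psi(Y)=\ln(Z_0^{-1}\Tr e^{-\beta(G_0+Y)})$ is convex and decreasing
in $Y$. The Peierls-Bogoliubov inequality gives
$\psi(K')\ge-\beta\av{K'}_0=0$ and
$\beta\av{X-K'}_\rho\le\psi(2K'-X)-\psi(K')$. Therefore
\[
\Ent(\rho|\sigma)=\beta\av{X-K'}_\rho+\psi(X)-\psi(K')\le\psi(2K'-X)+\psi(X).
\]

Let $Y$ be $X$ or $2K'-X$. Split it as $Y=Y_0+Y_1+\dots+Y_z$, where $Y_0$ contains
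the orders $j\ge2$, and each other $Y_p$ is a sum of first-order terms on disjoint
bonds. By convexity it suffices to show $\psi((z+1)Y_p)\le C\eps^2|\Lambda|$ for
each $p$.

For $2\le j\le k$ and $m\le M$, Eq.~(\ref{cluster}) gives
$\|X_{j,S}\|_m\le Cj^2q^{j-2}\eps^2m^2$. Since
$N_S^2\le(j+1)\sum_{x\in S}n_x^2$, we get $\pm Y_0\le C\eps^2\sum_xn_x^2$. This
settles $p=0$. For $p\ge1$ the trace factorizes over bonds. A bond term $Y_S$ has
zero diagonal, commutes with $N_S$, and obeys $\|Y_S\|_m\le C\eps m$. By the
Golden-Thompson inequality and $e^y\le1+y+y^2e^{|y|}$, its contribution is at most
\[
\ln\av{e^{-\beta(z+1)Y_S}}_0\le C\eps^2\av{N_S^2e^{C\eps N_S}}_0\le C\eps^2 .
\]
This proves Eq.~(\ref{relent}).

Because $N$ commutes with $\rho$, we have $\av{e^N}_\rho\le e^{C|\Lambda|}$, and
hence $\av{N^2}_\rho\le C|\Lambda|^2$. Equation~(\ref{quench}) is then trivial for
$|\Lambda|>\eps^{-3}$, so assume $|\Lambda|\le\eps^{-3}$. Take $A\in\mathcal A$, and
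let $E$ be the event $A>\av A_0+\eps^{1/4}|\Lambda|$. Equations~(\ref{Xbound}),
(\ref{holder}) and (\ref{smooth}) give
\[
\av{e^{\lambda A}}_\sigma\le
\exp\big[\lambda\av A_0+C(\lambda^2+\eps)|\Lambda|\big].
\]
With $\lambda=c\eps^{1/4}$, Markov's inequality yields
$P_\sigma(E)\le e^{-c\sqrt\eps|\Lambda|}$. By Theorem 1(a), for
$|\tau|\le e^{c/\eps}$,
\[
P_{\sigma(\tau)}(E)\le e^{-c\sqrt\eps|\Lambda|}+Ce^{-c/\eps}.
\]
Relative entropy is conserved by the dynamics, and does not increase when $E$ is
measured. Using also $|\Lambda|\ge1/\eps$, we find
\[
P_{\rho(\tau)}(E)\le\frac{\Ent(\rho|\sigma)+\ln2}{-\ln P_{\sigma(\tau)}(E)}
\le C(1+\eps^2|\Lambda|)\Big(\frac1{\sqrt\eps|\Lambda|}+\eps\Big)
\le C\big(\sqrt\eps+\eps^3|\Lambda|\big).
\]
The Cauchy-Schwarz inequality now gives
$\av A_{\rho(\tau)}-\av A_0\le\eps^{1/4}|\Lambda|
+C|\Lambda|P_{\rho(\tau)}(E)^{1/2}$. Taking the supremum over $A$ proves
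Eq.~(\ref{quench}). $\square$

\medskip
Both theorems apply to a compressible gas. At fixed $\beta U$ the number variance of
$\sigma_0$ is bounded below at every site, so no Mott shell is responsible for the
arrest. Reference~\cite{Hung} noted that long-lived doublons might slow the
occupancy statistics while still allowing mass transport. Our results show that, at
strong coupling, they can block the net redistribution of mass as well.

The frozen state also misleads thermometry. If its occupancy statistics are fitted
to the atomic-limit model with the true $U$, as in Ref.~\cite{Hung}, the result is
$T_{eff}=1/(\theta\beta)$ to leading order in $\eps$. The dilute wing instead
follows a Boltzmann profile at temperature $1/\beta$. This $T_{eff}$ is uniform in
space, so it does not explain the colder center seen in the experiment.

The results have limits. Our constant $c$ is far too small to give a useful number
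at the experimental value $U/t=41$. What we establish is a lower bound on the growth
of $\tau_{eq}$, with no matching upper bound. Theorem 1 holds for every large cloud,
but concerns specially constructed states. Theorem 2 concerns a standard protocol,
but is informative only for $d\le2$ and $|\Lambda|\ll(U/t)^3$, and it starts from a
gas at a temperature of order $U$. A finite-time ramp from a cold superfluid is not
covered, nor are higher bands and three-body loss.

In summary, we have proved that mass equilibration in a trapped Bose-Hubbard gas can
take a time exponential in $U/t$, with no cutoff on the occupancy and without Mott
barriers. The proof combines an expansion controlled by the number of atoms in a
cluster with a bound showing that dense clusters are rare. Extending the quench
result to arbitrarily large clouds would require showing that such clusters remain
rare when the relative entropy to $\sigma$ greatly exceeds $U/t$.

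\end{document}
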